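\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\defect}{def}
\newcommand{\normF}[1]{\left\lVert #1\right\rVert_F}

\title{Square Energies of Weighted Graphs and\\ Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Hermitian matrix $W$, write $s^+(W)$ and $s^-(W)$ for the sums of its
squared positive and squared negative eigenvalues.
Liu, Tang, and Zhang showed that both are at least $n-1$ when $W$ is the
adjacency matrix of a connected graph on $n$ vertices.
Elphick and Linz had proposed extending this bound to weighted graphs.
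We prove that if $W$ has zero diagonal and connected support, then both
sums are at least the minimum of $\sum_{e\in T}|w_e|^2$ over all spanning
trees $T$. We strengthen this inequality to a weak majorization, obtain an
extra term for each noncomplete block, and determine all cases of equality.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. A \emph{weighted adjacency
matrix} of a graph $G$ of order $n$ is a Hermitian matrix $W=(w_{uv})$,
indexed by $V(G)$, such that $w_{uv}\ne0$ exactly when $uv\in E(G)$.
Its diagonal is therefore zero, and each edge $e=uv$ has a modulus
$|w_e|=|w_{uv}|$. If $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues
of $W$, its square energies are
\[
 s^+(W)=\sum_{\lambda_i>0}\lambda_i^2,\qquad
 s^-(W)=\sum_{\lambda_i<0}\lambda_i^2 .
\]
We also use the partial sums
\[
 s_k^+(W)=\sum_{i=1}^k\max\{\lambda_i,0\}^2,\qquad s_k^-(W)=s_k^+(-W).
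\]
For the ordinary adjacency matrix of a connected graph, the inequality
$\min\{s^+,s^-\}\ge n-1$ is the square-energy conjecture of Elphick,
Farber, Goldberg, and Wocjan~\cite{EFGW}, now a theorem of Liu, Tang, and
Zhang~\cite{LTZ}. Hu, Liu, and Wang~\cite{HLW} found its extremal graphs,
and Hu and Han~\cite{HH} considered signed graphs.
Akbari, Hu, and Liu~\cite{AHL1,AHL2} sharpened the bound under
connectivity and degree assumptions. The main tool in~\cite{AHL2} is a
deficit of $1/3$ for every noncomplete block, which can be added over the
blocks of the graph.

In these results all edges have the same modulus. Elphick and
Linz~\cite[Section~10]{EL} proposed generalizing the conjecture to
positive edge weights, and so to a wider class of matrices, but did not
say what should replace $n-1$. One cannot simply compare with an
unweighted graph, because square energy is not monotone in the weights.
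For instance, a triangle with weights $1,1,t$ has $s^-=2$ at $t=0$ and at
$t=1$, but $s^-<1.7$ at $t=1/2$. We solve the problem for arbitrary complex
weights. The replacement for $n-1$ is
\[
 \tau(W)=\min_T\sum_{e\in E(T)}|w_e|^2,
\]
where $T$ ranges over the spanning trees of $G$. This choice is modelled
on the bound of Poljak and Turz\'ik~\cite{PT} for weighted maximum cuts.

\begin{theorem}\label{thm:main}
Let $W$ be a weighted adjacency matrix of a connected graph $G$ of order
$n\ge2$, and let $t_1\ge\dots\ge t_{n-1}$ be the edge moduli of a spanning
tree attaining $\tau(W)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $1\le k\le n-1$,
\[
 \min\{s_k^+(W),s_k^-(W)\}\ge t_1^2+\dots+t_k^2 .
\]
In particular, $\min\{s^+(W),s^-(W)\}\ge\tau(W)$.
\item With the sum taken over the noncomplete blocks $B$ of $G$,
\[
 \min\{s^+(W),s^-(W)\}\ge\tau(W)+\frac13\sum_B\min_{e\in E(B)}|w_e|^2 .
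\]
\item We have $s^-(W)=\tau(W)$ if and only if $G$ is a tree or
$W=w(xx^*-I)$, where $w>0$ and all entries of the vector $x$ have modulus
one. Likewise, $s^+(W)=\tau(W)$ if and only if $G$ is a tree or $-W$ has
this form.
\end{enumerate}
\end{theorem}

For unit weights, (i), (ii), and (iii) reduce to the results
of~\cite{LTZ}, of~\cite[Theorem~3.12]{AHL2}, and of~\cite{HLW},
respectively. We follow the plan of~\cite{AHL2}: assign a correlation
matrix to each block, and induct by averaging over vertex deletions, an
idea that goes back to~\cite{LTZ}. The new step is to average the
correlation matrices themselves. This gives an inequality on every single
edge, and hence one matrix that works for all weights at once.

By the \emph{blocks} of a connected graph we mean its bridges, viewed as
copies of $K_2$, and its maximal $2$-connected subgraphs. If every block
is a clique, we speak of a \emph{block graph}. Define the \emph{surplus}
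of $W$ by
\begin{equation}\label{eq:rho}
 \rho(W)=s^-(W)-\tau(W).
\end{equation}
Replacing $W$ by $-W$ exchanges the two square energies and preserves all
moduli. So parts (ii) and (iii) are statements about $\rho$ alone.

\section{Spectral preliminaries}\label{sec:prelim}
Let $W_+$ and $W_-$ be the positive semidefinite matrices with
$W=W_+-W_-$ and $W_+W_-=0$, so that $s^\pm(W)=\normF{W_\pm}^2$.
The principal submatrix of $W$ on a set $U$ is $W[U]$, the all-ones matrix
is $J$, and $\circ$ is the entrywise product. Two classical facts will be
needed; both can be found in~\cite{HJ}.

\begin{lemma}\label{lem:classical}
Let $X$ and $Y$ be Hermitian matrices of the same order, with eigenvalues
listed in nonincreasing order. Then
$\tr(XY)\le\sum_i\lambda_i(X)\lambda_i(Y)$.
If $X,Y\succeq0$, then $X\circ Y\succeq0$.
\end{lemma}

Square energy is super-additive over disjoint vertex
sets~\cite{AKMP,Zhang}. We need a version that keeps track of rank.

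\begin{lemma}\label{lem:pieces}
Let $W$ be a weighted adjacency matrix, and let $U_1,\dots,U_r$ be
disjoint nonempty vertex sets with $\sum_j(|U_j|-1)=k$. Then
\[
 s_k^+(W)\ge\sum_{j=1}^r s^+(W[U_j]).
\]
\end{lemma}
\begin{proof}
Let $X$ be the direct sum of the matrices $W[U_j]_+$, padded with zeros.
Each $W[U_j]$ has trace zero, so it has at most $|U_j|-1$ positive
eigenvalues. Thus $X\succeq0$ has rank at most $k$, and
$\tr(WX)=\normF{X}^2=\sum_js^+(W[U_j])$.
By Lemma~\ref{lem:classical} and Cauchy--Schwarz,
\[
 \normF{X}^2=\tr(WX)\le\sum_{i=1}^k\max\{\lambda_i(W),0\}\,\lambda_i(X)
 \le\sqrt{s_k^+(W)}\,\normF{X}.\qedhere
\]
\end{proof}

A \emph{certificate} for a graph $H$ is a real positive semidefinite matrix
$C$ indexed by $V(H)$, with unit diagonal, such that $C_e:=C_{uv}<1$ for
every edge $e=uv$. Equivalently, it is the Gram matrix of unit vectors
that differ along every edge. The \emph{gain} of $C$ on an edge $e$ is
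\begin{equation}\label{eq:gain}
 y_e=2-\frac2{1-C_e}.
\end{equation}
Since $C_e\ge-1$, we always have $y_e\le1$.

The following lemma is the correlation-matrix estimate of~\cite{LTZ} (see
also~\cite[Lemma~3.7]{AHL2}), with the weights and the equality conditions
made explicit. The Schur square of a spectral part was used in this way by
Coutinho, Spier, and Zhang~\cite{CSZ}.

\begin{lemma}\label{lem:certificate}
Let $W$ be a weighted adjacency matrix of $G$, and let $C$ be a
certificate for $G$. Then
\begin{equation}\label{eq:certificate}
 s^-(W)\ge\sum_{e\in E(G)}y_e|w_e|^2 .
\end{equation}
Write $W_+=(p_{uv})$ and $M=(|p_{uv}|^2)$. Then $M\succeq0$, and equality
in~\eqref{eq:certificate} implies that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p_{uv}=w_{uv}/(1-C_{uv})$ for every edge $uv$;
\item $p_{uv}=0$ whenever $u,v$ are nonadjacent and $C_{uv}\ne1$;
\item $\tr(CM)=0$.
\end{enumerate}
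\end{lemma}
\begin{proof}
The real matrix $M=W_+\circ\overline{W_+}$ is positive semidefinite by
Lemma~\ref{lem:classical}, so $\tr(CM)\ge0$. From $W_-=W_+-W$ we obtain
\[
 s^-(W)-\tr(CM)=\sum_{u,v}\bigl(|p_{uv}-w_{uv}|^2-C_{uv}|p_{uv}|^2\bigr).
\]
If $uv$ is not an edge, the summand is $(1-C_{uv})|p_{uv}|^2\ge0$.
If $e=uv$ is an edge, the summand is
\[
 (1-C_e)\left|p_{uv}-\frac{w_{uv}}{1-C_e}\right|^2+\frac{y_e}2|w_e|^2 .
\]
Each edge occurs twice in the sum, and all the assertions follow.
\end{proof}

\section{Main Results}\label{sec:results}
Let $H$ be a connected graph. A \emph{cost function} assigns a number
$c_e\ge0$ to every edge. For a subgraph $F$, let $c(F)$ be the total cost of
its edges. If $F$ is connected, let $\tau_F(c)$ be the least cost of a
spanning tree of $F$. We call a certificate $C$ for $H$ \emph{spanning} if
\begin{equation}\label{eq:spanning}
 \sum_{e\in E(H)}c_ey_e\ge\tau_H(c)\qquad\text{for every cost function }c.
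\end{equation}
The \emph{deficit} of $C$ is
\begin{equation}\label{eq:deficit}
 \defect(C)=\sum_{e\in E(H)}y_e-|V(H)|+1 .
\end{equation}
In the notation of~\cite{AHL2} this is $q(H)-\Phi_H(C)$. Taking all costs
equal to one shows that a spanning certificate has nonnegative deficit.

The \emph{regular} certificate for $K_t$, $t\ge2$, is
\[
 R_t=\frac{tI-J}{t-1}.
\]
Its off-diagonal entries are $-1/(t-1)$, its gains are $2/t$, and its
kernel is spanned by the all-ones vector.

\begin{lemma}\label{lem:basic}
The certificate $R_t$ is spanning and has deficit zero. Moreover, if $C$ is
a spanning certificate for $H$, then every cost function satisfies
\begin{equation}\label{eq:shift}
 \sum_{e\in E(H)}c_ey_e\ge\tau_H(c)+\defect(C)\min_{e\in E(H)}c_e .
\end{equation}
\end{lemma}
\begin{proof}
A uniformly random spanning tree of $K_t$ contains each edge with
probability $2/t$. Hence
\begin{equation}\label{eq:clique}
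 \tau_{K_t}(c)\le\frac2t\,c(K_t),
\end{equation}
and the gains of $R_t$ add up to $t-1$.
For~\eqref{eq:shift}, put $a=\min_ec_e$ and apply~\eqref{eq:spanning} to the
costs $c_e-a$. This lowers the cost of every spanning tree by
$(|V(H)|-1)a$.
\end{proof}

\begin{lemma}\label{lem:gluing}
Let $H$ be connected, of order at least two, and suppose that each block
$B$ has a certificate $C_B$. Then $H$ has a certificate $C$ that restricts
to $C_B$ on every block, and
\begin{equation}\label{eq:additive}
 \defect(C)=\sum_B\defect(C_B).
\end{equation}
If every $C_B$ is spanning, then so is $C$. Furthermore, $C$ can be chosen
so that
\begin{equation}\label{eq:product}
 C_{z_0z_r}=C_{z_0z_1}C_{z_1z_2}\cdots C_{z_{r-1}z_r}
\end{equation}
whenever a path from $z_0$ to $z_r$ changes block exactly at
$z_1,\dots,z_{r-1}$, in this order.
\end{lemma}
\begin{proof}
Add the blocks one at a time, so that each new block meets the earlier ones
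in a single vertex $z$. Represent both certificates by unit vectors, using
the same vector $x_z$ at $z$. Place the components orthogonal to $x_z$ in
two mutually orthogonal subspaces. Then $C_{uv}=C_{uz}C_{zv}$ for every old
vertex $u$ and new vertex $v$, which gives~\eqref{eq:product} by induction.
The other assertions hold because
\[
 |V(H)|-1=\sum_B(|V(B)|-1),\qquad \tau_H(c)=\sum_B\tau_B(c).\qedhere
\]
\end{proof}

The next two lemmas form the induction step. They involve the same
constant, $(n-1)/(n(n-2))$.

\begin{lemma}\label{lem:tree-deletion}
If $B$ is $2$-connected of order $n\ge3$, then every cost function satisfies
\[
 \tau_B(c)\le\frac{n-1}{n(n-2)}\sum_{v\in V(B)}\tau_{B-v}(c).
\]
\end{lemma}
\begin{proof}
Write $\tau=\tau_B(c)$, and let $a_v$ be the least cost of an edge at $v$.
Adding such an edge to a spanning tree of $B-v$ shows that
$\tau_{B-v}(c)\ge\tau-a_v$.

Root a minimum spanning tree of $B$ at an end $z$ of its cheapest edge.
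Then $a_z\le\tau/(n-1)$. For $v\ne z$, the number $a_v$ is at most the cost
of the edge from $v$ to its parent, and these costs add up to $\tau$.
Therefore
\[
 \sum_v\tau_{B-v}(c)\ge n\tau-\tau-\frac\tau{n-1}
 =\frac{n(n-2)}{n-1}\,\tau.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:averaging}
Let $H$ have order $n\ge3$. For each vertex $v$, let $C^v$ be a certificate
for $H-v$ with gains $y_e^v$. Then $H$ has a certificate whose gains satisfy
\begin{equation}\label{eq:averaging}
 y_e\ge\frac{n-1}{n(n-2)}\sum_{v\notin e}y_e^v
 \qquad\text{for every }e\in E(H).
\end{equation}
\end{lemma}
\begin{proof}
Extend each $C^v$ by a zero row and column, and put
\[
 \overline C=\frac1{n-1}\sum_vC^v,\qquad
 C=\frac{n(n-2)}{(n-1)^2}\,\overline C+\frac1{(n-1)^2}\,R_n .
\]
Both $\overline C$ and $R_n$ are positive semidefinite with unit diagonal.
The same is true of their convex combination $C$.

Fix an edge $e$. Below, sums run over the $n-2$ vertices $v\notin e$, and
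$b_v=1-C_e^v>0$. We have
\[
 1-\overline C_e=\frac{1+\sum b_v}{n-1},\qquad 1-(R_n)_e=\frac n{n-1},
\]
and consequently
\begin{equation}\label{eq:entry}
 1-C_e=\frac n{(n-1)^3}\Bigl((n-2)\sum b_v+n-1\Bigr)>0 .
\end{equation}
Thus $C$ is a certificate. Cauchy--Schwarz, applied to $n-1$ pairs of terms
each having product $n-1$, gives
\[
 \Bigl((n-2)\sum b_v+n-1\Bigr)
 \Bigl(\frac{n-1}{n-2}\sum\frac1{b_v}+1\Bigr)\ge(n-1)^3 .
\]
Together with~\eqref{eq:entry}, this yields
\[
 \frac1{1-C_e}\le\frac{n-1}{n(n-2)}\sum\frac1{b_v}+\frac1n .
\]
Hence
\[
 y_e\ge\frac{2(n-1)}n-\frac{n-1}{n(n-2)}\sum\frac2{b_v}
 =\frac{n-1}{n(n-2)}\sum\Bigl(2-\frac2{b_v}\Bigr),
\]
which is~\eqref{eq:averaging}.
\end{proof}

Starting from $R_2$, Lemmas~\ref{lem:gluing}--\ref{lem:averaging} already
give a spanning certificate for every connected graph, by induction on the
order. With Lemma~\ref{lem:certificate}, this proves $\rho(W)\ge0$ without
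using the unweighted theorem. To obtain the extra term in
Theorem~\ref{thm:main}(ii), we need the base cases treated in~\cite{AHL2}.

We recall the terminology of that paper. In a $2$-connected graph $B$, a
vertex $v$ is \emph{exceptional} when $B-v$ is a block graph. For $s\ge2$,
let $D_s$ be $K_{s+2}$ with one edge $uv$ removed, and call $u,v$ its
terminals. A \emph{$u$--$v$ clique-chain} is a block graph whose blocks,
at least two in number, are arranged in a path, where $u$ and $v$ are
non-cut vertices of the first and last block. A \emph{cyclic clique-chain}
arises from a cycle by enlarging each edge to a clique, called a
\emph{link}, using new vertices that belong to no other link. Links of
order two are allowed. The \emph{loss} of a certificate on an edge $e$ is
$1-y_e\ge0$.

The next statement records the certificates that Akbari, Hu, and Liu
construct in the proofs of Lemmas~3.8, 3.9, and~3.11 of~\cite{AHL2}.

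\begin{lemma}[Akbari--Hu--Liu]\label{lem:AHL}
Let $B$ be $2$-connected and not complete, and suppose that it has at least
two exceptional vertices. Then $B$ has a certificate $C$ with
$\defect(C)\ge1/3$ for which one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $B=D_s$, and $C_e=-1/s$ on every edge.
\item $B$ is a cyclic clique-chain, $C$ is regular on each link of order at
least three, and the losses on the links of order two add up to at most
$2/3$.
\item $B$ is the union of graphs $H_1,\dots,H_h$, $h\ge2$, which pairwise
share exactly two vertices $u,v$, possibly together with the edge $uv$.
We have $C_{uv}=0$, and each $H_i$ is of one of two kinds:
\begin{itemize}
\item a copy of some $D_s$ with terminals $u,v$, with $C_e\le-1/(s+1)$ on
all of its edges;
\item a $u$--$v$ clique-chain, with $C$ regular on each block of order at
least three, and with total loss at most $6-4\sqrt2$ on its bridges.
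\end{itemize}
\end{enumerate}
\end{lemma}

These certificates were designed for equal weights. We show that they work
for all weights.

\begin{lemma}\label{lem:base-spanning}
Every certificate described in Lemma~\ref{lem:AHL} is spanning.
\end{lemma}
\begin{proof}
Fix a cost function $c$.

In case (a), every gain is $2/(s+1)$. Let $v$ be a terminal, and let $a$ be
the least cost of the $s$ edges at $v$. Since $B-v=K_{s+1}$,
inequality~\eqref{eq:clique} gives
\[
 \sum_ec_ey_e\ge\tau_{B-v}(c)+\frac{2s}{s+1}\,a
 \ge\tau_{B-v}(c)+a\ge\tau_B(c).
\]

In case (b), choose a minimum spanning tree in each link, and let $F$ be
their union. Let $d$ be the largest cost of a link of order two, with $d=0$
if there is no such link. By~\eqref{eq:clique} and the bound on the losses,
\[
 \sum_ec_ey_e\ge c(F)-\frac23\,d .
\]
The graph $F$ is connected and spans $B$. It stays connected when one link
of order two is removed, since the remaining links join the ends of that
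edge. Thus $c(F)-d\ge\tau_B(c)$, as required.

In case (c), let $T_i$ be a minimum spanning tree of $H_i$, and let $d_i$ be
the largest cost on its $u$--$v$ path. We claim that
\begin{equation}\label{eq:branch}
 \sum_{e\in E(H_i)}c_ey_e\ge c(T_i)-\frac{d_i}2 .
\end{equation}
If $H_i$ is a clique-chain, then all its bridges lie on that path, so each
costs at most $d_i$. The claim follows by applying~\eqref{eq:clique} to the
other blocks and using $6-4\sqrt2<1/2$.
If $H_i=D_s$, then all its gains are at least $2/(s+2)$. Complete $H_i$ to
$K_{s+2}$ by an auxiliary edge $uv$ of cost $d_i$. No edge outside $T_i$ is
cheaper than an edge on the path of $T_i$ between its ends, so $T_i$ is
still a minimum spanning tree. Now~\eqref{eq:clique} gives
\[
 c(T_i)\le\frac2{s+2}\bigl(c(H_i)+d_i\bigr)
 \le\sum_{e\in E(H_i)}c_ey_e+\frac{d_i}2,
\]
which proves the claim.

Number the graphs $H_i$ so that $d_1$ is the smallest of the $d_i$. For each
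$i\ge2$, delete an edge of cost $d_i$ from the $u$--$v$ path of $T_i$. The
resulting forests, together with $T_1$, form a spanning tree of $B$. Since
$h\ge2$, we have $d_1\le\sum_{i\ge2}d_i$, and therefore
\[
 \tau_B(c)\le\sum_ic(T_i)-\sum_{i\ge2}d_i
 \le\sum_i\Bigl(c(T_i)-\frac{d_i}2\Bigr).
\]
The edge $uv$, if it is present in $B$, has gain zero. Summing
\eqref{eq:branch} over $i$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:block}
Every noncomplete $2$-connected graph $B$ has a spanning certificate $C$
with $\defect(C)\ge1/3$.
\end{theorem}
\begin{proof}
We use induction on the order $n$ of $B$, which is at least four. If $B$ has
two or more exceptional vertices, Lemmas~\ref{lem:AHL}
and~\ref{lem:base-spanning} apply. Assume that it has at most one.

For each vertex $v$, the graph $B-v$ is connected. Give its complete blocks
their regular certificates, and give its other blocks certificates from the
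induction hypothesis. Lemma~\ref{lem:gluing} combines these into a spanning
certificate $C^v$ for $B-v$. We have $\defect(C^v)\ge0$ for all $v$, and
$\defect(C^v)\ge1/3$ unless $v$ is exceptional.

Let $C$ be the certificate provided by Lemma~\ref{lem:averaging}. For every
cost function, \eqref{eq:averaging} and Lemma~\ref{lem:tree-deletion} give
\[
 \sum_ec_ey_e
 \ge\frac{n-1}{n(n-2)}\sum_v\sum_{e\in E(B-v)}c_ey_e^v
 \ge\frac{n-1}{n(n-2)}\sum_v\tau_{B-v}(c)\ge\tau_B(c).
\]
So $C$ is spanning. Summing~\eqref{eq:averaging} over all edges, we also
obtain
\[
 \sum_ey_e\ge\frac{n-1}{n(n-2)}\sum_v\bigl(n-2+\defect(C^v)\bigr)
 \ge n-1+\frac{(n-1)^2}{3n(n-2)}>n-1+\frac13.\qedhere
\]
\end{proof}

One more lemma is needed to pass from full sums to partial sums.

\begin{lemma}\label{lem:heavy}
Let $G$ be connected with cost function $c$, let $T$ be a minimum spanning
tree, and let $F$ consist of $k\ge1$ edges of $T$. Then there are disjoint
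vertex sets $U_1,\dots,U_r$, each inducing a connected graph of order at
least two, such that
\[
 \sum_j(|U_j|-1)=k,\qquad \sum_j\tau_{G[U_j]}(c)\ge c(F).
\]
\end{lemma}
\begin{proof}
The forest $T-F$ has $k+1$ components. Mark one of them, and start with no
sets. While some component is unmarked, choose an edge $ab$ of $G$ with $a$
in a marked component and $b$ in an unmarked one. If $a$ already lies in a
set $U_j$, add $b$ to that set. Otherwise create the new set $\{a,b\}$.
Then mark the component containing $b$.

At the start of each step, all sets lie inside marked components, so $b$
has not been used. The sets therefore stay disjoint and induce connected
graphs. There are $k$ steps, and each raises $\sum_j(|U_j|-1)$ by one.

Let $T_j$ be a minimum spanning tree of $G[U_j]$. The two ends of each
chosen edge lie in a common $T_j$. Hence $T-F$ and the trees $T_j$ together
form a connected spanning subgraph of $G$. Its cost is at least $c(T)$,
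which gives $\sum_jc(T_j)\ge c(F)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c_e=|w_e|^2$, so that $\tau(W)=\tau_G(c)$. Give each complete block of
$G$ its regular certificate, and give each noncomplete block a certificate
from Theorem~\ref{thm:block}. Let $C$ be the spanning certificate obtained
from these by Lemma~\ref{lem:gluing}.

We begin with (ii). Apply Lemma~\ref{lem:certificate}, and
then~\eqref{eq:shift} in every block. This gives
\begin{equation}\label{eq:budget}
 s^-(W)\ge\sum_ec_ey_e
 \ge\tau(W)+\frac13\sum_{B\text{ noncomplete}}\ \min_{e\in E(B)}c_e .
\end{equation}
The same inequality for $-W$ is the bound on $s^+(W)$.

For (i), let $F$ consist of the edges with moduli $t_1,\dots,t_k$ in the
given tree, and take $U_1,\dots,U_r$ from Lemma~\ref{lem:heavy}. Each
$W[U_j]$ is a weighted adjacency matrix of a connected graph, so (ii)
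applies to it. By Lemma~\ref{lem:pieces},
\[
 s_k^+(W)\ge\sum_js^+(W[U_j])\ge\sum_j\tau_{G[U_j]}(c)
 \ge t_1^2+\dots+t_k^2 .
\]
Replacing $W$ by $-W$ gives the bound on $s_k^-(W)$.

It remains to prove (iii), and it suffices to treat $s^-$. If $G$ is a tree,
changing signs on one colour class conjugates $W$ to $-W$. Hence
$s^-(W)=\frac12\normF{W}^2=\tau(W)$. The matrix $w(xx^*-I)$ has the
eigenvalue $(n-1)w$ once and the eigenvalue $-w$ with multiplicity $n-1$,
so it also has surplus zero.

Conversely, suppose that $\rho(W)=0$ and that $G$ is not a tree.
By~\eqref{eq:budget}, $G$ is a block graph and equality holds in
Lemma~\ref{lem:certificate}. Part (a) of that lemma shows that every edge
$uv$ in a block of order $t$ satisfies
\begin{equation}\label{eq:edge-entries}
 (W_+)_{uv}=\frac{t-1}t\,w_{uv}\ne0,\qquad
 (W_-)_{uv}=-\frac1t\,w_{uv}\ne0 .
\end{equation}
Now let $u,v$ be distinct and nonadjacent. By~\eqref{eq:product}, we have
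$|C_{uv}|<1$ unless $u$ and $v$ are joined by a path of bridges. Part (b) of
the lemma therefore gives
\begin{equation}\label{eq:zero-entries}
 (W_+)_{uv}=(W_-)_{uv}=0
 \quad\text{unless a path of bridges joins $u$ and $v$.}
\end{equation}

Choose a block $K$ of order at least three, and suppose that $K\ne G$. Then
some $z\in V(K)$ has a neighbour $a\notin V(K)$. Pick
$b\in V(K)\setminus\{z\}$, and let $Z$ be the vertex set of the component of
$G-E(K)$ containing $z$. Since $K$ is a block, $Z\cap V(K)=\{z\}$, and no
edge of $K$ is a bridge.
If $v\notin Z$, then $v$ is not adjacent to $a$, and every $a$--$v$ path
uses an edge of $K$. Thus $(W_+)_{av}=0$ by~\eqref{eq:zero-entries}.
For the same reason, $(W_-)_{vb}=0$ for all $v\in Z\setminus\{z\}$.
It follows that
\[
 0=(W_+W_-)_{ab}=(W_+)_{az}(W_-)_{zb},
\]
which contradicts~\eqref{eq:edge-entries}.

Hence $G=K_n$ and $C=R_n$. By part (c) of Lemma~\ref{lem:certificate}, the
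range of the positive semidefinite matrix $M$ lies in the kernel of $R_n$.
So $M=\alpha^2J$ for some $\alpha>0$; that is, every entry of $W_+$ has
modulus $\alpha$. In a Gram representation of $W_+$, all pairs of vectors
then attain equality in Cauchy--Schwarz. Thus $W_+=\alpha xx^*$, where all
entries of $x$ have modulus one. Finally, \eqref{eq:edge-entries} gives
$W=\frac{n\alpha}{n-1}(xx^*-I)$.
\end{proof}

In the following corollaries, $G$ is connected of order at least two and
$W$ is a weighted adjacency matrix of $G$. The first extends the bound to
all higher powers. It fails for $0<p<2$, as unweighted stars show.

\begin{corollary}
For every real $p\ge2$,
\[
 \min\Bigl\{\sum_{\lambda_i>0}\lambda_i^p,\ \sum_{\lambda_i<0}|\lambda_i|^p\Bigr\}
 \ge\min_T\sum_{e\in E(T)}|w_e|^p .
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(i), the squared eigenvalues of either sign, padded
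with zeros, weakly majorize $(t_1^2,\dots,t_{n-1}^2)$. Weak majorization
implies the corresponding inequality for the sum of any increasing convex
function~\cite[4.B.2]{MOA}. Apply this to $z\mapsto z^{p/2}$.
\end{proof}

Since $s^+(W)+s^-(W)=\normF{W}^2$, we also obtain a weighted form of Hong's
bound $\lambda_1^2\le2|E(G)|-n+1$ from~\cite{Hong}.

\begin{corollary}
We have
\[
 \max_i\lambda_i^2\le\max\{s^+(W),s^-(W)\}\le\normF{W}^2-\tau(W).
\]
\end{corollary}

The certificate used above does not depend on $W$. As a result, the minimum
over spanning trees can be replaced by a fixed average.

\begin{corollary}
There is a random spanning tree $T$ of $G$, whose distribution depends only
on $G$, such that every $W$ satisfies
\[
 \min\{s^+(W),s^-(W)\}\ge\mathbb E\sum_{e\in E(T)}|w_e|^2 .
\]
\end{corollary}
\begin{proof}
Let $y$ be the gain vector of a spanning certificate for $G$. Let $Q$ be the
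closed convex set of vectors that dominate, coordinatewise, a convex
combination of incidence vectors of spanning trees. If $y\notin Q$, there is
a vector $c$ with $c\cdot y<\inf_{z\in Q}c\cdot z$. This infimum is finite
only if $c\ge0$, and it then equals $\tau_G(c)$,
contradicting~\eqref{eq:spanning}. Hence some random spanning tree satisfies
$\Pr(e\in E(T))\le y_e$ for every edge. Now apply
Lemma~\ref{lem:certificate} to $W$ and to $-W$.
\end{proof}

Two examples show that the form of Theorem~\ref{thm:main} cannot be relaxed,
even at the cost of a constant factor.

First, the minimum spanning tree cannot be replaced by a maximum one. On the
vertices $0,1,\dots,r$, put $x_0=r^{1/8}$ and $x_1=\dots=x_r=r^{-1/8}$, and
let $W=xx^{\mathsf T}-\operatorname{diag}(x_0^2,\dots,x_r^2)$. The star at
$0$ is a spanning tree with $r$ edges of weight one. However,
$W\succeq-\operatorname{diag}(x_0^2,\dots,x_r^2)$, so
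$s^-(W)\le\sum_vx_v^4=2\sqrt r$.

Second, zero diagonal cannot be weakened to zero trace. Take the adjacency
matrix of $K_{1,r}$, and put $\varepsilon=r^{-1/4}$ on the diagonal at each
leaf and $-r\varepsilon$ at the centre. The positive eigenvalues are
$\varepsilon$, with multiplicity $r-1$, and the positive root of
$(\lambda+r\varepsilon)(\lambda-\varepsilon)=r$, which is less than
$\varepsilon+1/\varepsilon$. Thus $s^+<2\sqrt r+2$, although the only
spanning tree has weight $r$.

\section{Declaration of AI Usage}
This paper, including its proofs, was written by an AI system. No argument
depends on computer calculation. The manuscript has not been independently
refereed.

\end{document}
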